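\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FL}{FBL\langle\mathbb{L}\rangle}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[The norm of $FBL\langle\mathbb{L}\rangle$]{The norm of the free Banach lattice generated by a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The norm of the free Banach lattice generated by a lattice $\LL$ is a supremum over arbitrarily large finite families of real-valued homomorphisms. We determine, for every $\LL$, exactly how many homomorphisms are needed. Two of them always give the norm up to the optimal factor $3/2$, and the best factor for $n$ of them tends to a limit between $6/5$ and $5/4$. For lattices of width $b$, the worst relative error has exact order $\min\{1,b/n\}$. We also prove that the projectivity constant of these spaces is always $1$, $2$ or $\infty$.
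\end{abstract}

\maketitle

\section{Introduction}

Our aim is to sharpen the known description of the free Banach lattice generated by a lattice, by finding how many homomorphisms it takes to compute its norm. Free Banach lattices over sets are due to B. de Pagter and A.W. Wickstead \cite{dPW}, and over Banach spaces to A. Avil\'es, J. Rodr\'iguez and P. Tradacete \cite{ART}. For a lattice $\LL$, A. Avil\'es and J.D. Rodr\'iguez Abell\'an \cite{ARA} defined $\FL$ as the Banach lattice through which every bounded lattice homomorphism from $\LL$ into a Banach lattice factors, uniquely and with the same norm. By \cite[Proposition 3.2]{ARA} nothing is lost if all lattices are taken to be distributive, and we assume this throughout. They are also nonempty.

Let $\LL^*$ be the set of lattice homomorphisms $\LL\To[-1,1]$, and put $\delta_a(x^*)=x^*(a)$ for $a\in\LL$. For $f:\LL^*\To\R$ and $n\geq1$, let
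$$\norm{f}_n=\sup\Big\{\sum_{i=1}^n|f(x_i^*)| : x_1^*,\ldots,x_n^*\in\LL^*,\ \sup_{a\in\LL}\sum_{i=1}^n|x_i^*(a)|\leq1\Big\}.$$
The main theorem of \cite{ARA} identifies $\FL$ with the closed vector lattice of functions generated by the $\delta_a$ under the norm
\begin{equation}\label{formula}
\norm{f}=\sup_n\norm{f}_n.
\end{equation}

\begin{defn}
We denote by $c_n(\LL)$ the least constant $c$ such that $\norm{f}\leq c\norm{f}_n$ for all $f\in\FL$.
\end{defn}

Formula \eqref{formula} gives neither a bound on $n$ nor a rate of convergence. The only estimate that we know of concerns $n=1$. A. Avil\'es, G. Mart\'inez-Cervantes, J.D. Rodr\'iguez Abell\'an and A. Rueda Zoca showed that $c_1(\LL)\leq2$, so that $\FL$ is isomorphic to an AM-space \cite[Theorem 2.7]{AMRR1}, \cite[Theorem 3.9]{AMRR2}. A direct proof is given in \cite[Section 7]{BGHMT}, and further structural results are in \cite{BT}.

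To state our results, recall that a \emph{prime filter} is a set $p\subset\LL$, other than $\emptyset$ and $\LL$, whose characteristic function $\chi_p$ is a lattice homomorphism. Prime filters are ordered by inclusion.

\begin{defn}
Let $\tau(\LL)\in\{1,2,\ldots,\infty\}$ be the supremum of the numbers of vertices of finite trees whose edges can be labelled by distinct prime filters of $\LL$ so that adjacent edges have comparable labels. The \emph{width} of $\LL$ is the supremum of the sizes of the finite sets of pairwise incomparable prime filters.
\end{defn}

\begin{thm}\label{exact}
The equality $\norm{f}=\norm{f}_n$ holds for all $f\in\FL$ if and only if $n\geq\tau(\LL)$.
\end{thm}

Thus two homomorphisms compute the norm on every Boolean algebra, while a chain with $m$ elements needs exactly $m$. For finite $\LL$, the number of prime filters plus one is always enough. A large tree has either a long path or a vertex of large degree. Hence \eqref{formula} can be truncated at some finite $n$ precisely when there is a bound on the length of sequences of distinct prime filters in which consecutive terms are comparable.

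Next come estimates that do not depend on the lattice.

\begin{thm}\label{universal}
Let $\LL$ be a lattice.
\begin{enumerate}
\item $\norm{f}\leq\frac32\norm{f}_2$ for all $f\in\FL$. More precisely, $c_2(\LL)=\frac32$ if $\LL$ has two distinct comparable prime filters, and $c_2(\LL)=1$ otherwise.
\item $c_n(\LL)\leq\frac54+\frac3r$ whenever $r$ is a positive integer and $n\geq(2r)^r$.
\item If $\LL$ is the free distributive lattice on infinitely many generators, then $c_n(\LL)\geq\frac65$ for every $n$.
\end{enumerate}
\end{thm}

Chains show that $\sup_\LL c_n(\LL)\geq1+1/n$, and equality holds for $n=1,2$. It is natural to guess that equality always holds. Part (3) refutes this: the convergence in \eqref{formula} need not even be uniform on the unit ball. We have not determined $\sup_\LL c_n(\LL)$ for $n\geq3$, and about its limit we prove only that it lies in $[6/5,5/4]$. Uniform convergence does hold for lattices of finite width, such as sublattices of finite products of chains. Here we obtain the optimal rate in both parameters.

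\begin{thm}\label{width}
If $\LL$ has width at most $b$, then $c_n(\LL)\leq1+4b/n$. Conversely, there is an absolute constant $\kappa>0$ such that, for all $b,n\geq1$, some finite lattice of width at most $b$ satisfies $c_n(\LL)\geq1+\kappa\min\{1,b/n\}$.
\end{thm}

Section~\ref{reduction} translates the computation of $c_n(\LL)$ into a question about finite posets. The three theorems are then proved in Sections~\ref{exactsection}, \ref{universalsection} and~\ref{widthsection}. In Section~\ref{lastsection} we use prime filters to answer questions from \cite{ARA2,AMRR1,AMRR2}. We show that the projectivity constant of $\FL$ is $2$ or $\infty$ whenever $\LL$ is infinite. We also show that an isometric inclusion $\FL\subset FBL\langle\MM\rangle$ does not imply that homomorphisms into $\ell_1^n$ extend from $\LL$ to $\MM$ with the same norm.

\section{The constants $c_n(\LL)$ in terms of prime filters}\label{reduction}

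We fix a lattice $\LL$. The elements of $\FL$ are uniform limits of lattice-linear expressions in the $\delta_a$. So they are positively homogeneous, and continuous for the pointwise topology of $\LL^*$. We extend them by homogeneity to all bounded homomorphisms $\LL\To\R$.

A \emph{system} is a finite nonempty family $(x_i^*)_{i\in I}$ of nonzero lattice homomorphisms $\LL\To\R$ with finite range. For $\lambda\in[0,\infty)^I$ put
$$N(\lambda)=\max_{a\in\LL}\sum_{i\in I}\lambda_i|x_i^*(a)|,$$
and write $\one=(1,\ldots,1)$. A vector $d\in[0,\infty)^I$ is \emph{$n$-admissible} if $\sum_i\lambda_id_i\leq N(\lambda)$ for every $\lambda\geq0$ with at most $n$ nonzero coordinates.

\begin{lem}\label{systems}
$c_n(\LL)$ is the supremum of $\sum_id_i/N(\one)$ over all systems and all $n$-admissible vectors $d$.
\end{lem}

\begin{proof}
Call this supremum $c$. Let $\norm{f}_n\leq1$, and let $x_1^*,\ldots,x_m^*\in\LL^*$ satisfy $\sum_i|x_i^*|\leq1$. We want to show that $\sum_i|f(x_i^*)|\leq c$. The maps $t\mapsto\operatorname{sgn}(t)\lfloor k|t|\rfloor/k$ are nondecreasing, do not increase absolute values, and tend to the identity. Composing with them and discarding zero terms, we may assume by continuity that the $x_i^*$ form a system. By homogeneity, $d_i=|f(x_i^*)|$ is $n$-admissible, so $\sum_i d_i\leq cN(\one)\leq c$. Hence $c_n(\LL)\leq c$.

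Conversely, take a system and an $n$-admissible $d$. Choose a finite set $A\subset\LL$ on which $a\mapsto(x_i^*(a))_{i\in I}$ takes all its values, and define
$$g_i=\bigwedge_{a\in A,\ x_i^*(a)\neq0}\frac{|\delta_a|}{|x_i^*(a)|},\qquad f=\bigvee_{i\in I}d_ig_i\in\FL.$$
Since $g_i(x_i^*)=1$, we have $\norm{f}\geq\sum_id_i/N(\one)$. Now let $y_1^*,\ldots,y_n^*\in\LL^*$ satisfy $\sum_k|y_k^*|\leq1$. Pick $i_k$ with $f(y_k^*)=d_{i_k}g_{i_k}(y_k^*)$, and put $\lambda_i=\sum_{k:i_k=i}g_i(y_k^*)$. For $a\in A$,
$$\sum_i\lambda_i|x_i^*(a)|=\sum_kg_{i_k}(y_k^*)|x_{i_k}^*(a)|\leq\sum_k|y_k^*(a)|\leq1.$$
So $\sum_kf(y_k^*)=\sum_i\lambda_id_i\leq N(\lambda)\leq1$. Thus $\norm{f}_n\leq1$, and $c_n(\LL)\geq c$.
\end{proof}

Systems can be pulled back along surjective homomorphisms, so $c_n(\MM)\leq c_n(\LL)$ whenever $\MM$ is a quotient of $\LL$. As a first example, consider on the chain $\{0,\ldots,n\}$ the system $x_i^*(a)=\operatorname{sgn}(a-i)$, $0\leq i\leq n$. Here $N(\one)=n$. If $\lambda_j=0$, evaluation at $j$ gives $N(\lambda)\geq\sum_i\lambda_i$. So $\one$ is $n$-admissible, and
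\begin{equation}\label{chain}
c_n(\{0,\ldots,n\})\geq1+1/n.
\end{equation}

Fix a system. Each level set $\{x_i^*>t\}$ is a prime filter, or $\emptyset$, or $\LL$. For $p\neq\emptyset$, let $\mu_i^+(p)$ be the length of $\{t>0:\{x_i^*>t\}=p\}$. For $p\neq\LL$, let $\mu_i^-(p)$ be the length of $\{t<0:\{x_i^*>t\}=p\}$. Put $\mu_i^+(\emptyset)=\mu_i^-(\LL)=0$. Then
$$|x_i^*|=\sum_p\mu_i^+(p)\chi_p+\sum_p\mu_i^-(p)(1-\chi_p).$$
The union $C_i$ of the supports of $\mu_i^+$ and $\mu_i^-$ is a finite chain, and
\begin{equation}\label{below}
p\subset q\quad\text{whenever }\mu_i^+(p)>0\text{ and }\mu_i^-(q)>0.
\end{equation}
Let $Q=\{\emptyset,\LL\}\cup\bigcup_iC_i$. Let $\OO$ be the set of nondecreasing maps $\phi:Q\To[0,1]$ with $\phi(\emptyset)=0$ and $\phi(\LL)=1$. This is an order polytope in the sense of Stanley \cite{Sta}, and part (1) of the next lemma rests on the standard description of its vertices. On $\OO$ we have the affine functions
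$$v_i(\phi)=\sum_{p\in Q}\mu_i^+(p)\phi(p)+\sum_{p\in Q}\mu_i^-(p)(1-\phi(p)).$$
Given $d\in[0,\infty)^I$ and $J\subset I$, we write
$$K_J=\{\phi\in\OO:v_i(\phi)\geq d_i\text{ for all }i\in J\}.$$

\begin{lem}\label{polytope}
With this notation:
\begin{enumerate}
\item $N(\lambda)=\max_{\phi\in\OO}\sum_i\lambda_iv_i(\phi)$.
\item $d$ is $n$-admissible if and only if $K_J\neq\emptyset$ whenever $|J|\leq n$.
\item Let $c>0$ and $\alpha,\beta:Q\To[0,\infty)$, with $\alpha$ nondecreasing and $\alpha+\beta\leq c$. If
\begin{equation}\label{dominate}
d_i\leq\sum_p\mu_i^+(p)\alpha(p)+\sum_p\mu_i^-(p)\beta(p)\quad\text{for all }i\in I,
\end{equation}
then $\sum_id_i\leq cN(\one)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $a\in\LL$, the map $\phi_a(p)=\chi_p(a)$ is in $\OO$, and $v_i(\phi_a)=|x_i^*(a)|$. Every $\phi\in\OO$ is the average of the maps $\chi_{\{\phi>t\}}\in\OO$, $0\leq t<1$. So it is enough to see that every $\{0,1\}$-valued $\phi\in\OO$ is some $\phi_a$. If $\phi(p)=1$ and $\phi(q)=0$, then $p\not\subset q$, and we choose $a_{pq}\in p\setminus q$. Then $a=\bigvee_{\phi(p)=1}\bigwedge_{\phi(q)=0}a_{pq}$ satisfies $\phi_a=\phi$.

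(2) One implication follows at once from (1). If $K_J=\emptyset$, separate the compact convex set $\{(v_i(\phi))_{i\in J}:\phi\in\OO\}$ strictly from $(d_i)_{i\in J}+[0,\infty)^J$. This gives $\lambda\geq0$, supported in $J$, with $N(\lambda)<\sum_i\lambda_id_i$.

(3) Let $\psi\in\OO$ be equal to $\alpha/c$ on the prime filters in $Q$. Then $\alpha\leq c\psi$ off $\emptyset$, and $\beta\leq c(1-\psi)$ off $\LL$. So $d_i\leq cv_i(\psi)$, and we apply (1).
\end{proof}

Two constructions will supply examples. First, for a finite poset $E$, let $\UU(E)$ be the lattice of its upward closed subsets. By Birkhoff's representation theorem, its prime filters are the sets $p_e=\{U:e\in U\}$, $e\in E$, and $p_e\subset p_{e'}$ if and only if $e\leq e'$.

Second, take a finite bipartite graph without isolated vertices, with vertex set $I=I^+\cup I^-$ and edge set $E$. Suppose that the edges are labelled by distinct prime filters $p_e$ of $\LL$, and that adjacent edges have comparable labels. The \emph{system of the graph} is
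$$x_i^*=\sum_{e\ni i}\chi_{p_e}\quad(i\in I^+),\qquad x_j^*=\sum_{e\ni j}(\chi_{p_e}-1)\quad(j\in I^-).$$
These are homomorphisms because their nontrivial level sets are among the $p_e$. For $i\in I^+$, $j\in I^-$ and $\phi\in\OO$ we have
\begin{equation}\label{graph}
v_i(\phi)=\sum_{e\ni i}\phi(p_e),\qquad v_j(\phi)=\sum_{e\ni j}(1-\phi(p_e)).
\end{equation}
In particular $\sum_{i\in I}v_i(\phi)=|E|=N(\one)$ for every $\phi\in\OO$.

\section{The exact number of homomorphisms}\label{exactsection}

Here we prove Theorem~\ref{exact}. Suppose first that $n<\tau(\LL)$. Take a labelled tree with more than $n$ vertices, and the system of this bipartite graph. Fix a strictly increasing $\phi_0\in\OO$. There is $\eta>0$ such that we stay in $\OO$ if every $\phi_0(p_e)$ is changed by at most $\eta$. Choosing the signs of these changes according to $\lambda$, we get from \eqref{graph}
$$N(\lambda)\geq\sum_i\lambda_iv_i(\phi_0)+\eta\sum_{ij\in E}|\lambda_i-\lambda_j|.$$
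If $\lambda$ has at most $n$ nonzero coordinates, it vanishes at some vertex. As the tree is connected, the last sum is then at least $\max_i\lambda_i\geq\frac1n\sum_i\lambda_i$. Hence $d_i=v_i(\phi_0)+\eta/n$ is $n$-admissible. Since $\sum_id_i>N(\one)$, Lemma~\ref{systems} gives $c_n(\LL)>1$.

Conversely, suppose that $c_n(\LL)>1$. Take a system and an $n$-admissible $d$ with $\sum_id_i>N(\one)$. We will build a labelled tree with more than $n$ vertices. The set
$$Z=\{z\in\R^I:\text{there is }\phi\in\OO\text{ with }z_i\leq v_i(\phi)\text{ for all }i\}$$
is a polyhedron with nonempty interior, and $d\notin Z$. So $d$ violates the inequality that defines some facet of $Z$. This inequality has the form $\sum_i\lambda_iz_i\leq N(\lambda)$ with $\lambda\geq0$. Let $J$ be the support of $\lambda$. By admissibility, $m=|J|>n$.

Let $\mathcal F$ be the face of $\OO$ on which $\sum_i\lambda_iv_i$ is maximal. The projection of our facet to $\R^J$ is $\{(v_i(\psi))_{i\in J}:\psi\in\mathcal F\}$, so this set has dimension $m-1$. Fix $\phi$ in the relative interior of $\mathcal F$. Join two elements of $Q$ if they are comparable and $\phi$ takes the same value on them. A connected component of this graph is called a \emph{block} if it contains neither $\emptyset$ nor $\LL$. To a block $B$ we associate the vector
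$$z_B=\big(\lambda_i(\mu_i^+(B)-\mu_i^-(B))\big)_{i\in J}.$$

We claim that the vectors $z_B$ span $H=\{z\in\R^J:\sum_iz_i=0\}$. For small $\varepsilon$ we have $\phi\pm\varepsilon\chi_B\in\OO$, so the maximality of $\phi$ gives $z_B\in H$. On the other hand, every inequality $\psi(p)\leq\psi(q)$, $p\subset q$, that is an equality at $\phi$ is an equality on all of $\mathcal F$. So, for $\psi\in\mathcal F$, the difference $\psi-\phi$ is a linear combination of the $\chi_B$. Hence $(\lambda_i(v_i(\psi)-v_i(\phi)))_{i\in J}$ is a linear combination of the $z_B$. These vectors span a space of dimension $m-1$, and the claim follows.

Choose blocks $B_1,\ldots,B_{m-1}$ whose vectors form a basis of $H$. Each $z_{B_k}$ is a linear combination of differences $\mathbf e_i-\mathbf e_j$ of unit vectors, with $i,j$ in the support of $z_{B_k}$. By the multilinearity of the determinant on $H$, we can select one such difference $\mathbf e_{i_k}-\mathbf e_{j_k}$ for each $k$ so that the selected vectors are linearly independent. The $m-1$ pairs $\{i_k,j_k\}$ are then the edges of a tree on $J$.

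The block $B_k$ meets both $C_{i_k}$ and $C_{j_k}$, and it is connected. So it contains distinct prime filters $r_0,\ldots,r_s$, with $s\geq0$, such that $r_0\in C_{i_k}$, $r_s\in C_{j_k}$, and consecutive ones are comparable. Replace the edge $\{i_k,j_k\}$ by a path of $s+1$ edges labelled $r_0,\ldots,r_s$. Do this for every $k$. All labels are distinct, because the blocks are disjoint. The labels at a new vertex are comparable by construction, and those at $i\in J$ belong to the chain $C_i$. Therefore $\tau(\LL)\geq m>n$, and Theorem~\ref{exact} is proved.

\section{Estimates valid for all lattices}\label{universalsection}

We turn to Theorem~\ref{universal}. For the upper bounds, fix a system and an $n$-admissible vector $d$. For integers $0\leq k\leq n/2$ and $p\in Q$, define
$$g_k(p)=\max_{|J|\leq k}\ \min_{\phi\in K_J}\phi(p),\qquad h_k(p)=\min_{|J|\leq k}\ \max_{\phi\in K_J}\phi(p).$$
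Both functions belong to $\OO$. As $k$ grows, $g_k$ increases and $h_k$ decreases. Moreover $g_k\leq h_k$, because $K_J\cap K_{J'}=K_{J\cup J'}\neq\emptyset$ when $|J|,|J'|\leq k$.

\begin{lem}\label{cut}
Let $|J|\leq k\leq n/2$, $i\in I$ and $t\in[0,1]$. There is $\phi\in K_J$ such that
\begin{align*}
\phi(p)\leq t&\quad\text{whenever }\mu_i^+(p)>0\text{ and }g_k(p)\leq t,\\
\phi(q)\geq t&\quad\text{whenever }\mu_i^-(q)>0\text{ and }h_k(q)\geq t.
\end{align*}
\end{lem}

\begin{proof}
Let $p$ be the largest set to which the first line applies, or $\emptyset$ if there is none. Let $q$ be the smallest set to which the second line applies, or $\LL$ if there is none. The closed sets $\{\phi\in K_J:\phi(p)\leq t\}$ and $\{\phi\in K_J:\phi(q)\geq t\}$ are nonempty, by the definitions of $g_k$ and $h_k$. They cover $K_J$, since $p\subset q$ by \eqref{below}. As $K_J$ is connected, they intersect.
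\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}(1)]
Let $n=2$. Put $\alpha=\frac12$ where $g_1\leq\frac12$, and $\alpha=1$ elsewhere. Put $\beta=\frac12$ where $h_1\geq\frac12$, and $\beta=1$ elsewhere. Then $\alpha$ is nondecreasing, and $\alpha+\beta\leq\frac32$ because $g_1\leq h_1$. Given $i$, Lemma~\ref{cut} with $k=1$, $J=\{i\}$ and $t=\frac12$ provides $\phi$ with $d_i\leq v_i(\phi)$, $\phi\leq\alpha$ on the support of $\mu_i^+$, and $1-\phi\leq\beta$ on the support of $\mu_i^-$. So \eqref{dominate} holds, and Lemmas~\ref{polytope} and~\ref{systems} give $c_2(\LL)\leq\frac32$.

If $p\subsetneq q$ are prime filters, then $\chi_p+\chi_q$ maps $\LL$ onto $\{0,1,2\}$, so $c_2(\LL)\geq\frac32$ by \eqref{chain}. If there is no such pair, then $\tau(\LL)\leq2$ and Theorem~\ref{exact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}(2)]
Put $k_0=0$ and $k_{m+1}=2rk_m+1$, so that $2k_r\leq(2r)^r\leq n$. Fix $0\leq m<r$ and $i\in I$, and write $k=k_m$, $k'=k_{m+1}$. We first find a set $J\ni i$ with $|J|\leq k'$ such that
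\begin{equation}\label{box}
g_k-\tfrac1r\leq\phi\leq h_k+\tfrac1r\quad\text{on }C_i,\text{ for all }\phi\in K_J.
\end{equation}
For $s=1,\ldots,r$, let $p_s$ be the largest element of $C_i\cup\{\emptyset\}$ with $h_k(p_s)\leq s/r$. Choose $J_s$ of size at most $k$ such that $\phi(p_s)\leq s/r$ for all $\phi\in K_{J_s}$. If $p\in C_i$ and $(s-1)/r\leq h_k(p)\leq s/r$, then every $\phi\in K_{J_s}$ satisfies $\phi(p)\leq\phi(p_s)\leq h_k(p)+1/r$. In the same way, $r$ more sets of size at most $k$ ensure the lower bound. Let $J$ be the union of $\{i\}$ and these $2r$ sets.

For each $t\in[0,1]$, apply Lemma~\ref{cut} with $k'$, $J$ and $i$, and let $\phi_t\in K_J$ be the result. Together with \eqref{box}, this gives
\begin{align*}
\phi_t&\leq h_k+\tfrac1r-(h_k-t)\,\chi_{\{g_{k'}\leq t\leq h_k\}}&&\text{on the support of }\mu_i^+,\\
1-\phi_t&\leq1-g_k+\tfrac1r-(t-g_k)\,\chi_{\{g_k\leq t\leq h_{k'}\}}&&\text{on the support of }\mu_i^-.
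\end{align*}
Insert these bounds in $d_i\leq v_i(\phi_t)$, and integrate the resulting inequality over $t\in[0,1]$. Since $g_k\leq g_{k'}\leq h_{k'}\leq h_k$, we obtain \eqref{dominate} for the nonnegative functions
$$\alpha_m=h_k+\tfrac1r-\tfrac12(h_k-g_{k'})^2,\qquad\beta_m=1-g_k+\tfrac1r-\tfrac12(h_{k'}-g_k)^2,$$
which do not depend on $i$. The function $\alpha_m$ is nondecreasing, because $h-\frac12(h-g)^2$ is nondecreasing in both variables on $\{0\leq g\leq h\leq1\}$. Writing $\Delta_m=h_{k_m}-g_{k_m}$, we have
$$\alpha_m+\beta_m\leq1+\tfrac2r+\Delta_m-\Delta_{m+1}^2\leq\tfrac54+\tfrac2r+\Delta_m-\Delta_{m+1}.$$
The averages $\alpha$ and $\beta$ over $m=0,\ldots,r-1$ still satisfy \eqref{dominate}, and $\alpha+\beta\leq\frac54+\frac3r$ by telescoping. Lemmas~\ref{polytope} and~\ref{systems} finish the proof.
\end{proof}

The lower bound uses graphs that look like trees at small scales. This is a familiar way of defeating local relaxations of linear programs, see for instance \cite{ABLT}.

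\begin{proof}[Proof of Theorem~\ref{universal}(3)]
Every finite distributive lattice is a quotient of the free one. So it suffices to find, for each $n$ and each integer $D\geq4$, a finite lattice with $c_n\geq\frac65-\frac4D$.

There are finite $D$-regular graphs of arbitrarily large girth \cite{ES}, and passing to the bipartite double cover makes them bipartite. Take such a graph, with vertex set $I=I^+\cup I^-$, edge set $E$, and no cycle of length at most $n(D+1)^D$. Let $S=\{\frac1{2D},\frac3{2D},\ldots,\frac{2D-1}{2D}\}$. By K\"onig's edge colouring theorem, there is $s:E\To S$ that takes each value exactly once at each vertex. Declare $e\leq e'$ if there is a sequence of edges from $e$ to $e'$, consecutive ones being adjacent, along which $s$ increases. We consider the system of this graph on $\UU(E)$, and write $\phi(e)$ for $\phi(p_e)$. We will show that $d_i=\frac35D-2$ is $n$-admissible. Since $N(\one)=|E|=D|I|/2$, this gives the desired bound.

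Let $|J|\leq n$, and let $W$ be the set of vertices at distance at most $D$ from $J$. Then $|W|\leq n(D+1)^D$, so $W$ induces a forest. We can therefore list $W$ so that each vertex has at most one earlier neighbour. Put
$$l(s)=\max\{0,s-\tfrac15\},\qquad u(s)=\min\{1,s+\tfrac15\}.$$
Going through the list, we assign a value $\phi(e)\in[l(s(e)),u(s(e))]$ to every edge that meets $W$. When we reach a vertex $i$, at most one of its edges has a value already. Call that edge $e_0$. If there is none, choose any edge $e_0$ at $i$ and give it any allowed value. Put $s_0=s(e_0)$ and $t=\phi(e_0)$. For the other edges $e$ at $i$, with $s=s(e)$, define
\begin{align*}
i\in I^+:&\qquad\phi(e)=\min\{u(s),t\}\ \text{ if }s<s_0,&&\phi(e)=u(s)\ \text{ if }s>s_0;\\
i\in I^-:&\qquad\phi(e)=l(s)\ \text{ if }s<s_0,&&\phi(e)=\max\{l(s),t\}\ \text{ if }s>s_0.
\end{align*}
These values are allowed, and they are nondecreasing in $s$ at the vertex $i$. For $i\in I^+$, using $t\geq s_0-\frac15$ and $\int_0^1u=\frac{17}{25}$, we get
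$$\sum_{e\ni i}\phi(e)\geq\sum_{s\in S}u(s)-\sum_{j\geq0}\Big(\frac25-\frac jD\Big)^+\geq\Big(\frac{17D}{25}-1\Big)-\Big(\frac{2D}{25}+1\Big)=d_i.$$
Since $1-l(s)=u(1-s)$, the same computation gives $\sum_{e\ni i}(1-\phi(e))\geq d_i$ for $i\in I^-$.

Let $E_J$ be the set of edges that meet $J$. If $e\leq e'$ are in $E_J$, a sequence that witnesses this has at most $D$ edges, so all its vertices are in $W$. Hence $\phi(e)\leq\phi(e')$. Thus $\phi|_{E_J}$ is nondecreasing, and it extends to a nondecreasing map on $E$ by
$$e\mapsto\max\big(\{0\}\cup\{\phi(e'):e'\in E_J,\ e'\leq e\}\big).$$
By \eqref{graph} this extension defines an element of $K_J$. So $d$ is $n$-admissible by Lemma~\ref{polytope}(2).
\end{proof}

\section{Lattices of finite width}\label{widthsection}

We now prove Theorem~\ref{width}, beginning with the upper bound. Let $\LL$ have width at most $b$, and take a system and an $n$-admissible $d$. By Dilworth's theorem \cite{Dil}, $Q$ can be partitioned into $b$ chains $Q_1,\ldots,Q_b$, some possibly empty.

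For each $k$ we build an interval around a marked point. Moving to the right of the point, we lay consecutive pieces of lengths $\mu_i^+(p)$, for $i\in I$ and $p\in Q_k$, taking larger $p$ first. Moving to the left, we lay pieces of lengths $\mu_i^-(q)$, for $i\in I$ and $q\in Q_k$, taking smaller $q$ first. Put these $b$ intervals end to end, to form an interval $\Omega$. By Lemma~\ref{polytope}(1), each of $\sum_i\mu_i^+(Q)$ and $\sum_i\mu_i^-(Q)$ is at most $N(\one)$. So the length of $\Omega$ satisfies $|\Omega|\leq2N(\one)$.

Let $A_i$ be the union of the pieces with index $i$. For $a\in\LL$, let $S_a$ be the union of the right-hand pieces with $a\in p$ and the left-hand pieces with $a\notin q$. Then $S_a$ is a union of at most $b$ intervals, and
$$|x_i^*(a)|=|A_i\cap S_a|,\qquad|S_a|\leq N(\one).$$
Divide $\Omega$ into $n$ intervals $\Omega_1,\ldots,\Omega_n$ of equal length, and consider
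$$\Lambda=\Big\{\lambda\in[0,\infty)^I:\sum_i\lambda_i|A_i\cap\Omega_s|=|\Omega_s|\text{ for }s=1,\ldots,n\Big\}.$$
This set contains $\one$, and it is a bounded polytope because every $A_i$ has positive length. Let $\lambda$ be a vertex of $\Lambda$ that maximizes $\sum_i\lambda_id_i$. As $\Lambda$ is defined by $n$ equations, $\lambda$ has at most $n$ nonzero coordinates. Hence $\sum_id_i\leq\sum_i\lambda_id_i\leq N(\lambda)$. For each $a$, at most $2b$ of the $\Omega_s$ contain an endpoint of $S_a$ in their interior. Therefore
$$\sum_i\lambda_i|A_i\cap S_a|\leq\sum_{s:\,|\Omega_s\cap S_a|>0}|\Omega_s|\leq|S_a|+\frac{2b|\Omega|}{n}\leq\Big(1+\frac{4b}n\Big)N(\one).$$
By Lemma~\ref{systems}, $c_n(\LL)\leq1+4b/n$.

We prove the lower bound with $\kappa=1/1512$. For $b<9$ it follows from \eqref{chain}, so let $b\geq9$. By the $2$-lift construction of Marcus, Spielman and Srivastava \cite{MSS}, for every $m\geq0$ there is a $3$-regular bipartite graph with $6\cdot2^m$ vertices whose second largest eigenvalue is at most $2\sqrt2$. Choose one, with vertex set $V=V^+\cup V^-$ and edge set $E$, such that $|E|\leq b<3|V|$. Let $T\subset V$ with $|T|\leq|V|/2$. By the spectral bound on edge expansion, at least $\frac12(3-2\sqrt2)|T|\geq|T|/12$ edges leave $T$. So
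\begin{equation}\label{sparse}
T\text{ contains both endpoints of at most }\tfrac{35}{24}|T|\text{ edges.}
\end{equation}

Fix a proper edge colouring $s:E\To\{1,2,3\}$, and let $k=\lceil4n/|V|\rceil$. Order $E\times\{0,\ldots,k\}$ by declaring $(e,r)\leq(e',r')$ if $s(e)<s(e')$, or if $e=e'$ and $r\leq r'$. This poset is a union of $|E|$ chains, so the lattice $\LL$ of its upward closed sets has width at most $b$. Write $\chi_{e,r}$ for the characteristic function of the prime filter $p_{(e,r)}$. Consider the system
$$x_i^*=\sum_{e\ni i}\chi_{e,k},\qquad x_j^*=\sum_{e\ni j}(\chi_{e,0}-1),\qquad x_{e,r}^*=\chi_{e,r-1}+\chi_{e,r}-1,$$
where $i\in V^+$, $j\in V^-$, $e\in E$ and $1\leq r\leq k$. Since $|x_{e,r}^*|=1+\chi_{e,r-1}-\chi_{e,r}$, the absolute values add up to the constant $N(\one)=(k+1)|E|$.

Let $\lambda\geq0$ have at most $n$ nonzero coordinates. For an edge $e=ij$ with $i\in V^+$, number the terms of the list $\lambda_j,\lambda_{e,1},\ldots,\lambda_{e,k},\lambda_i$ from $0$ to $k+1$. Let $m_e$ be the smallest term, and $r(e)$ a position where it occurs. Define $\phi\in\OO$ by giving $p_{(e,r)}$ the value $(s(e)-1)/3$ if $r<r(e)$, and the value $s(e)/3$ otherwise. The edge $e$ contributes $s(e)/3$ to $v_i(\phi)$, $(4-s(e))/3$ to $v_j(\phi)$, and $1$ to each $v_{e,r}(\phi)$, except that the contribution in position $r(e)$ is reduced by $1/3$. Consequently
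$$N(\lambda)\geq2\sum_{i\in V}\lambda_i+\sum_{e,r}\lambda_{e,r}-\frac13\sum_em_e.$$
At most $n/k\leq|V|/4$ edges have $m_e>0$, so their endpoints form a set $T$ with $|T|\leq|V|/2$. Apply \eqref{sparse} to the sets $\{i\in T:\lambda_i>t\}$ and integrate over $t>0$. This gives $\sum_em_e\leq\frac{35}{24}\sum_{i\in V}\lambda_i$. So the vector with $d_i=2-\frac{35}{72}$ for $i\in V$ and $d_{e,r}=1$ is $n$-admissible. Its coordinates add up to $(k+1)|E|+|E|/108$. As $k+1\leq2+12n/b$, we conclude that
$$c_n(\LL)\geq1+\frac1{108(k+1)}\geq1+\frac1{1512}\min\Big\{1,\frac bn\Big\}.$$

\section{Projectivity and sublattices}\label{lastsection}

A Banach lattice $X$ is \emph{$\lambda$-projective} if every Banach lattice homomorphism $T:X\To Y/\mathcal J$, where $\mathcal J$ is a closed ideal of a Banach lattice $Y$, lifts to a Banach lattice homomorphism $X\To Y$ of norm at most $\lambda\norm T$. Let $\pi(X)\in[1,\infty]$ be the infimum of such $\lambda$.

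It is proved in \cite{ARA2} that $\pi(\FL)=1$ for finite $\LL$, and it is asked there whether this can happen for infinite $\LL$. Infinite chains are also treated there, but with a gap in the countable bounded case, as explained in \cite[Introduction]{AMRR1}. The latter paper leaves the optimal constants open, and points out that no Banach lattice with $1<\pi(X)<\infty$ was known.

\begin{thm}\label{projective}
If $\LL$ is infinite, then $\pi(\FL)$ is $2$ or $\infty$. It is $2$ for every countably infinite chain with a maximum and a minimum.
\end{thm}

\begin{proof}
By \cite[Theorem 2.7 and Section 3]{AMRR1}, if $\pi(\FL)<\infty$, then $\FL$ is $2$-lattice isomorphic to $C(K)$ for a compact absolute neighbourhood retract $K$. For such $K$ one has $\pi(C(K))=1$ \cite[Theorem 1.4]{AMR}, and so $\pi(\FL)\leq2$. The constant is finite for countable chains with a maximum and a minimum \cite[Section 4]{AMRR1}. What we have to prove is that $\pi(\FL)\geq2$.

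The free Banach lattice $FBL(\LL)$ over the set $\LL$ consists of continuous positively homogeneous functions on $[-1,1]^\LL$. Its norm is given by \eqref{formula} with $[-1,1]^\LL$ in place of $\LL^*$, and restriction to $\LL^*$ is a quotient map onto $\FL$ \cite[Sections 2 and 4]{ARA}. If $\FL$ is $\lambda$-projective, lifting the identity gives functions $f_a\in FBL(\LL)$ such that $\norm{f_a}\leq\lambda$, $f_a|_{\LL^*}=\delta_a$, and $f_a\leq f_{a'}$ whenever $a\leq a'$. As in \cite{AMRR1}, we will use continuity to cut homomorphisms down to finite sets.

Prime filters separate the points of $\LL$. Together with $\emptyset$ and $\LL$, they therefore form an infinite closed subset $\mathcal P$ of $\{0,1\}^\LL$. Let $p$ be an accumulation point of $\mathcal P$. Either every neighbourhood of $p$ contains some $q\in\mathcal P$ with $q\not\subset p$, or every neighbourhood contains some $q\in\mathcal P$ with $p\not\subset q$. We may assume the former. Otherwise we reverse the order of $\LL$, replace $p$ by its complement, and replace $f_a(\xi)$ by $-f_a(-\xi)$.

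Fix $k\geq1$ and $\varepsilon>0$, and put $F_0=\emptyset$. For $j=1,\ldots,k$ in turn, choose $q_j\in\mathcal P$ with $q_j\cap F_{j-1}=p\cap F_{j-1}$ and an element $a_j\in q_j\setminus p$. Since $f_{a_j}(\chi_{q_j})=1$, there is a finite set $F_j\supset F_{j-1}$ such that $\xi_j=\chi_{q_j\cap F_j}$ satisfies $f_{a_j}(\xi_j)>1-\varepsilon$.

Let $a=a_1\vee\cdots\vee a_k$ and $\xi_0=\chi_p-1\in\LL^*$. Then $a\notin p$, so $f_a(\xi_0)=-1$. Also $f_a(\xi_j)>1-\varepsilon$ for $j\geq1$, by monotonicity. The function $\xi_0$ vanishes on $p$. Outside $p$ the functions $\xi_1,\ldots,\xi_k$ are disjointly supported, because there $\xi_j$ is supported in $F_j\setminus F_{j-1}$. Hence $(k-1)|\xi_0|+\sum_{j=1}^k\xi_j\leq k$ on $\LL$, and
$$\lambda\geq\norm{f_a}\geq\frac{k-1}k+1-\varepsilon.$$
As $k$ and $\varepsilon$ are arbitrary, $\lambda\geq2$.
\end{proof}

Finally, let $\LL$ be a sublattice of $\MM$. The induced homomorphism $\hat\imath:\FL\To FBL\langle\MM\rangle$ is contractive, and $(\hat\imath f)(y^*)=f(y^*|_\LL)$. It is shown in \cite[Section 2]{AMRR2} that $\hat\imath$ is isometric if, for every $n$, every bounded lattice homomorphism $\LL\To\ell_1^n$ extends to $\MM$ with the same norm. Problem 1 of that paper asks for the converse. The answer is negative, because computing the same norm may take more homomorphisms on $\MM$ than on $\LL$.

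\begin{prop}
There are finite lattices $\LL\subset\MM$ such that $\hat\imath$ is isometric, but some lattice homomorphism $\LL\To\ell_1^4$ has no extension to $\MM$ with the same norm.
\end{prop}

\begin{proof}
Order $\mathbb Z_4$ and $\mathbb Z_8$ by $j<j\pm1$ for $j$ even. Taking preimages under the reduction $\mathbb Z_8\To\mathbb Z_4$, we view $\LL=\UU(\mathbb Z_4)$ as a sublattice of $\MM=\UU(\mathbb Z_8)$. Write $\chi_j$ and $\chi'_j$ for the characteristic functions of the prime filters of $\LL$ and $\MM$. On each lattice, these functions and the constant $1$ are linearly independent. The real homomorphisms on $\LL$ are the functions $c+s\chi_j+t\chi_{j+1}$ with $c\in\R$ and $s,t\geq0$, and likewise on $\MM$.

Such a homomorphism $x^*$ on $\LL$ has the two extensions
$$y^*=c+s\chi'_j+t\chi'_{j+1},\qquad z^*=c+s\chi'_{j+4}+t\chi'_{j+5}.$$
Take a system $(x_i^*)$ on $\LL$ with $N(\one)\leq1$. For $U\in\MM$, the values $\phi(p_j)=\frac12(\chi'_j(U)+\chi'_{j+4}(U))$ define an element of $\OO$, and $\frac12|y_i^*(U)|+\frac12|z_i^*(U)|=v_i(\phi)$. By Lemma~\ref{polytope}(1), the absolute values of the homomorphisms $y_i^*/2$ and $z_i^*/2$ add up to at most $1$ on $\MM$. So $\norm{\hat\imath f}\geq\sum_i|f(x_i^*)|$ for all $f$, and $\hat\imath$ is isometric.

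Now let $x_j^*=\chi_j+\chi_{j+1}+(-1)^j-1$ for $j\in\mathbb Z_4$. Then $\sum_j|x_j^*|=4$ on $\LL$. By linear independence, every extension of $x_j^*$ to $\MM$ has the form $y_j^*=\chi'_{l_j}+\chi'_{l_j+1}+(-1)^j-1$, where $l_j\in\mathbb Z_8$ reduces to $j$. Then
$$\sum_j|y_j^*|-4=\sum_j(-1)^j\big(\chi'_{l_j+1}-\chi'_{l_{j+1}}\big).$$
We cannot have $l_j+1=l_{j+1}$ for all $j\in\mathbb Z_4$, since $4\neq0$ in $\mathbb Z_8$. So the right-hand side is a nonzero function on $\MM$. It changes sign when $U$ is replaced by $U+4$, so it takes a positive value. Hence every extension of $(x_j^*)_j:\LL\To\ell_1^4$ has norm greater than $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLT} S. Arora, B. Bollob\'as, L. Lov\'asz, I. Tourlakis, \emph{Proving integrality gaps without knowing the linear program}, Theory Comput. 2 (2006), 19--51.

\bibitem{AMR} A. Avil\'es, G. Mart\'inez-Cervantes, J.D. Rodr\'iguez Abell\'an, \emph{On projective Banach lattices of the form $C(K)$ and $FBL[E]$}, arXiv:2002.12423.

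\bibitem{AMRR1} A. Avil\'es, G. Mart\'inez-Cervantes, J.D. Rodr\'iguez Abell\'an, A. Rueda Zoca, \emph{Free Banach lattices generated by a lattice and projectivity}, arXiv:2103.08170.

\bibitem{AMRR2} A. Avil\'es, G. Mart\'inez-Cervantes, J.D. Rodr\'iguez Abell\'an, A. Rueda Zoca, \emph{Lattice embeddings in free Banach lattices over lattices}, arXiv:2107.11358.

\bibitem{ART} A. Avil\'es, J. Rodr\'iguez, P. Tradacete, \emph{The free Banach lattice generated by a Banach space}, J. Funct. Anal. 274 (2018), 2955--2977.

\bibitem{ARA} A. Avil\'es, J.D. Rodr\'iguez Abell\'an, \emph{The free Banach lattice generated by a lattice}, arXiv:1806.08381.

\bibitem{ARA2} A. Avil\'es, J.D. Rodr\'iguez Abell\'an, \emph{Projectivity of the free Banach lattice generated by a lattice}, arXiv:1903.01191.

\bibitem{BT} A. Ben Rjeb, P. Tradacete, \emph{On the free Banach lattice generated by a lattice}, arXiv:2604.27841.

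\bibitem{BGHMT} E. Bilokopytov, E. Garc\'ia-S\'anchez, D. de Hevia, G. Mart\'inez-Cervantes, P. Tradacete, \emph{Norm-attaining lattice homomorphisms and renormings of Banach lattices}, arXiv:2502.10165.

\bibitem{Dil} R.P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. 51 (1950), 161--166.

\bibitem{ES} P. Erd\H{o}s, H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.

\bibitem{MSS} A.W. Marcus, D.A. Spielman, N. Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. 182 (2015), 307--325.

\bibitem{dPW} B. de Pagter, A.W. Wickstead, \emph{Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 105--143.

\bibitem{Sta} R.P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

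\end{thebibliography}

\end{document}
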